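\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thm}{Theorem}
\newtheorem*{cor}{Corollary}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{Def}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ta}{\tilde{a}}
\newcommand{\tb}{\tilde{b}}
\newcommand{\tc}{\tilde{c}}
\newcommand{\td}{\tilde{d}}
\newcommand{\hD}{\widehat{D}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Askey-Wilson and Koornwinder transforms for all parameters]
{The non-symmetric Askey-Wilson and Koornwinder transforms:
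inversion for arbitrary parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The inversion theorem for the non-symmetric Askey-Wilson transform, and
for its analogue in $n$ variables, is known for generic parameters.
We treat arbitrary non-zero parameters, in every rank, for $q$ not a
root of unity. When colliding spectral points are replaced by their
limit scheme, suitable multiples of the transform and of its inverse
are holomorphic at every parameter value, and their composition is an
explicit product. This gives an inversion theorem outside an explicit
set of codimension two, which covers parameters where the polynomial
representation is reducible and the Cherednik-Dunkl operators have
Jordan blocks. The range is optimal: on the excluded set the polynomial
representation is not a space of scalar functions on any spectral
scheme. We also extend the evaluation of the diagonal terms to a
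Plancherel formula for all parameters.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Noumi and Stokman \cite{NS} developed the theory of the Askey-Wilson
polynomials \cite{AW} from the double affine Hecke algebra of rank one.
Their central result, \cite[theorem 11.5]{NS}, concerns the transform
$\FF$ which pairs a Laurent polynomial with the non-symmetric
Askey-Wilson polynomials and returns a finitely supported function on
the spectrum. They construct a second map $\GG$, a sum over the spectrum
weighted by residues, and show that $\GG\FF$ and $\FF\GG$ are one and
the same non-zero scalar. The diagonal terms of the bi-orthogonality
relations are read off from this. Stokman \cite{St} proved the
corresponding theorem in $n$ variables, where the eigenfunctions are
Sahi's \cite{Sa} non-symmetric Koornwinder polynomials, with parameters
$a,b,c,d,t$ and $q$. The method goes back to Cherednik, see \cite{C1}
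and \cite{C2}.

\subsection{}
These theorems require generic parameters. In \cite{NS}, for example,
no product of two of $a,b,c,d$ may lie in $q^{\Z}$, and the same is
asked of the dual parameters. Without such conditions spectral points
collide, the eigenfunctions and the residues acquire poles, and the
pairing degenerates. The maps $\FF$ and $\GG$ are then not defined.

The polynomial representation itself has been studied at special
parameters. Cherednik \cite{C3} constructed generalized eigenfunctions
and decided irreducibility for reduced root systems. Kasatani \cite{K}
did so in the Koornwinder case, for parameters which satisfy exactly one
critical relation. For reduced root systems, invariant functionals and
the continuation of the pairing are investigated by Cherednik and Ma
\cite{CM} and by Cherednik and Hicks \cite{CH}. Our subject is the
inversion theorem, and we allow any number of relations between the
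parameters to hold simultaneously.

\subsection{}
Suppose that $q$ is not a root of unity. We show that every cluster of
colliding spectral points has a limit scheme which does not depend on
the way the parameters approach their special value. A function on this
scheme records a value together with certain derivatives. With these
functions as spectral data, and with suitable scalar normalizations,
$\FF$ and $\GG$ are holomorphic at \emph{every} parameter value, and
\[
\GG\FF=C\cdot\mathrm{Id},\qquad \FF\GG=C\cdot\mathrm{Id},\qquad
C=\Pi(cd)\,\Pi(bd)\,\Pi(bc),
\]
where $\Pi(z)=\prod_{j=0}^{n-1}(zt^j;q)_\infty$. The transform is
bijective exactly when $C\neq0$ (theorem \ref{main}). No condition on
$t$ alone or on $abcd$ remains. In rank one the only requirement is that
$bc,bd,cd\notin\{1,q^{-1},q^{-2},\ldots\}$.

\subsection{}
One would like to have an inversion theorem without any condition. We
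determine how far this is possible. The eigenfunctions have eight
natural normalizations, which allow the three arguments in $C$ to be
chosen freely from the pairs
\[
(cd,\,qab),\qquad (bd,\,ac),\qquad (bc,\,ad).
\]
So one of the eight transforms is bijective, unless $\Pi$ vanishes at
both members of a pair. In that case, and also when $q$ is a root of
unity, we prove that some generalized eigenspace of the Cherednik-Dunkl
operators is not cyclic. No transform onto scalar functions on a
spectral scheme can then be bijective (theorem \ref{sharp}).

\subsection{}
The evaluation of the diagonal terms becomes a Plancherel formula which
holds for all parameters (theorem \ref{planch}). The residue at a
spectral point is replaced by a functional on the limit scheme. In
proposition \ref{residue} we compute this functional in closed form up
to an explicit factor $\kappa$, for $|q|<1$ and the standard
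normalization. Where $\kappa$ vanishes, the formula has to be divided by
$\kappa$ before the parameters are specialized.

\subsection{}
The proofs start from the generic theory, which is recalled in section
2. The regularity of $\FF$ comes down to a single interpolation problem,
solved in section 4. For $\GG$ we use the standard fact that regularity
can be tested in codimension one. The three kinds of hypersurfaces which
occur are treated in section 5. The main results follow in sections
6--8.

\subsection{}
\emph{Notations:} We put $(z;q)_M=\prod_{r=0}^{M-1}(1-zq^r)$. Several
arguments, or an exponent $\pm1$ inside such a symbol, indicate a
product. The indicator function of a set $B$ is $1_B$, and
$1_\mu=1_{\{\mu\}}$.

\section{Non-symmetric Koornwinder polynomials}

\subsection{}\label{param}
Fix $n\geq1$ and $q^{1/2}\in\C^*$. Except in \ref{sharp}, we assume that
$q$ is not a root of unity. The parameter space is $(\C^*)^5$, with
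coordinates $k,k_0,k_n,u_0,u_n$. Put $k_i=k$ for $0<i<n$, $t=k^2$, and
\begin{align*}
(a,b,c,d)&=\bigl(k_nu_n,\,-k_nu_n^{-1},\,q^{1/2}k_0u_0,\,
-q^{1/2}k_0u_0^{-1}\bigr),\\
(\ta,\tb,\tc,\td)&=\bigl(k_nk_0,\,-k_nk_0^{-1},\,q^{1/2}u_nu_0,\,
-q^{1/2}u_nu_0^{-1}\bigr).
\end{align*}
For $n=1$ the parameter $t$ is a dummy variable. We have
\begin{equation}\label{dual}
q\ta^2=abcd,\qquad (\ta\tb,\ta\tc,\ta\td)=(ab,ac,ad),\qquad
(q\ta/\tb,q\ta/\tc,q\ta/\td)=(cd,bd,bc).
\end{equation}

Let $p$ be an arbitrary point of the parameter space, and let $\OO$ be
the ring of germs of holomorphic functions at $p$. It is a Noetherian
local unique factorization domain, with maximal ideal $\mm$ and fraction
field $K$. We regard the parameters as units of $\OO$. To specialize at
$p$ means to reduce modulo $\mm$.

\subsection{}\label{daha}
Let $\A=\OO[x_1^{\pm1},\ldots,x_n^{\pm1}]$, and write
$\A_V=V\otimes_{\OO}\A$ for an $\OO$-algebra $V$. The affine Weyl group
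$\WW=\langle s_0,\ldots,s_n\rangle$ acts on $x$ as follows: $s_0$
replaces $x_1$ by $q/x_1$, $s_n$ inverts $x_n$, and $s_i$ exchanges $x_i$
and $x_{i+1}$ for $0<i<n$. Noumi's \cite{N} operators on $\A$ are
$T_i=k_i+k_i^{-1}\phi_i(x)(s_i-1)$, where
\[
\phi_0=\frac{(1-c/x_1)(1-d/x_1)}{1-q/x_1^2},\quad
\phi_i=\frac{1-tx_i/x_{i+1}}{1-x_i/x_{i+1}},\quad
\phi_n=\frac{(1-ax_n)(1-bx_n)}{1-x_n^2}.
\]
Together with the multiplication operators they generate the double
affine Hecke algebra $\HH$ over $\OO$. The Cherednik-Dunkl operators
\[
Y_i=T_i\cdots T_{n-1}T_nT_{n-1}\cdots T_1T_0T_1^{-1}\cdots T_{i-1}^{-1}
\qquad(1\leq i\leq n)
\]
commute, and $U=x_1^{-1}T_0Y_1^{-1}$ satisfies
$(U-u_n)(U+u_n^{-1})=0$, see \cite{Sa}. Put
\[
D_0=u_n(U-u_n),\qquad D_i=k_i(T_i-k_i)\quad(1\leq i\leq n).
\]
By the quadratic relations and by $x_{i+1}=T_ix_iT_i$, the algebra $\HH$
is generated by the $Y_i^{\pm1}$ and $D_0,\ldots,D_n$. Clearly
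$\A=\HH\cdot1$.

\subsection{}\label{spectrum}
Give the integers $0,-1,1,-2,2,\ldots$ the \emph{levels}
$\ell=0,1,2,3,4,\ldots$, and put $\sgn(0)=1$. For $\mu\in\Z^n$ let
$\ell(\mu)=\sum_i\ell(\mu_i)$. The \emph{label} of the entry $\mu_i$ is
\[
\tau_i=\#\{j\mid\ell(\mu_j)<\ell(\mu_i)\}
+\#\{j\mid\mu_j=\mu_i,\ \sgn(\mu_i)(j-i)>0\}.
\]
The labels form a permutation of $0,\ldots,n-1$. The spectral point
$\gamma_\mu$ has coordinates
\[
\gamma_{\mu,i}=\bigl(\ta\,t^{\tau_i}q^{|\mu_i|}\bigr)^{\sgn(\mu_i)}.
\]
In particular $\gamma_0=(\ta t^{n-1},\ldots,\ta t,\ta)$. The spectral
points are distinct over $K$.

Let $s_1,\ldots,s_n$ act on $\Z^n$ by signed permutations, and on a
spectral variable $y$ as they act on $x$. Let $s_0$ replace $\mu_1$ by
$-1-\mu_1$, and $y_1$ by $1/(qy_1)$. By \cite[section 4]{St} there is a
partial order $\preceq$ on $\Z^n$, with finitely many elements below any
given one, such that
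\begin{equation}\label{triang}
h(Y)x^\mu\in h(\gamma_\mu)x^\mu+\sum_{\lambda\prec\mu}\OO x^\lambda,
\qquad h\in\OO[y^{\pm1}].
\end{equation}
Moreover $\gamma_{s_i\mu}=s_i\gamma_\mu$ whenever $s_i\mu\neq\mu$. In
other words, when $s_i$ moves $\mu$, each entry carries its label along.

\subsection{}\label{collide}
We shall need one family of collisions in the spectrum. Exponents in the
next lemma indicate repeated entries.

\begin{lem}
Let $0\leq j\leq j'<n$ and $L\geq1$, and put
\[
\lambda=\bigl(L^{n-1-j'},0^{j'+1}\bigr),\qquad
\mu=\bigl(L^{n-1-j'},(-L)^{j'-j+1},0^{j}\bigr).
\]
Then $\gamma_\lambda\equiv\gamma_\mu$ modulo $1-\ta^2t^{j+j'}q^L$.
\end{lem}
\begin{proof}
The two points differ only at the positions of the entries $-L$. From
left to right, their coordinates there are $\ta t^{j'-s}$ and
$(\ta t^{j+s}q^L)^{-1}$ respectively, with $s=0,\ldots,j'-j$.
\end{proof}

\subsection{}\label{generic}
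We now state the results of the generic theory that we use. They are
found in \cite[sections 7 and 8]{St}, which builds on \cite{Sa}, and for
$n=1$ in \cite[10.8, 11.4 and 11.5]{NS}. Put
\[
v_0=\frac{(1-\tc y_1)(1-\td y_1)}{1-qy_1^2},\quad
v_i=\frac{1-ty_{i+1}/y_i}{1-y_{i+1}/y_i},\quad
v_n=\frac{(1-\ta/y_n)(1-\tb/y_n)}{1-y_n^{-2}}.
\]
The value $v_i(\gamma_\mu)\in K$ is well defined, and it is zero exactly
when $s_i\mu=\mu$.

The non-symmetric Koornwinder polynomials $E_\mu$, normalized to take the
value one at $(a^{-1}t^{1-n},\ldots,a^{-1}t^{-1},a^{-1})$, form a basis
of $\A_K$. They satisfy $E_0=1$ and
\begin{equation}\label{action}
h(Y)E_\mu=h(\gamma_\mu)E_\mu,\qquad
D_iE_\mu=v_i(\gamma_\mu)\bigl(E_{s_i\mu}-E_\mu\bigr).
\end{equation}
The residues of the dual weight function, divided by the one for
$\mu=0$, are rational functions $w_\mu$ of the parameters, determined by
\begin{equation}\label{weights}
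w_0=1,\qquad v_i(\gamma_\mu)w_\mu=v_i(\gamma_{s_i\mu})w_{s_i\mu}.
\end{equation}
These identities are valid for every $q$ which is not a root of unity.
Indeed, they construct $E_\mu$ and $w_\mu$ recursively, dividing only by
values $v_i(\gamma_\lambda)$ with $s_i\lambda\neq\lambda$, and these
values are non-zero in $K$.

Let $E'_\mu$ be $E_\mu$ with $q^{1/2}$ and all five parameters inverted.
The bi-orthogonality relations read
\begin{equation}\label{biorth}
\langle E_\mu,E'_\lambda\rangle/\langle1,1\rangle
=\delta_{\mu,\lambda}\,w_\mu^{-1}.
\end{equation}
Here $\langle f,g\rangle$ is the torus integral of $f(x)g(x^{-1})$
against the non-symmetric Koornwinder weight, initially for $0<q,t<1$
and $|a|,|b|,|c|,|d|<1$. Formula \eqref{biorth} extends
$\langle\cdot,\cdot\rangle/\langle1,1\rangle$ rationally in the
parameters.

\subsection{}\label{eight}
There are seven further normalizations of the $E_\mu$ with the same
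formal properties. For $\eps\in\{+,-\}^3$, obtain $v_i^\eps$ from $v_i$
by the following replacements of factors:
\[
\begin{array}{lll}
1-\tb/y_n&\longrightarrow\ 1-\tb y_n&\text{if }\eps_1=-,\\
1-\tc y_1&\longrightarrow\ 1-\tc/(qy_1)&\text{if }\eps_2=-,\\
1-\td y_1&\longrightarrow\ 1-\td/(qy_1)&\text{if }\eps_3=-.
\end{array}
\]
Then $v_i-v_i^\eps$ is a Laurent polynomial. The quotient
$\chi_i=v_i/v_i^\eps$ satisfies $\chi_i(s_iy)=\chi_i(y)^{-1}$, and
$\chi_i=1$ for $0<i<n$.

There are $\eta^\eps_\mu\in K^*$ with $\eta^\eps_0=1$ and
$\eta^\eps_{s_i\mu}=\chi_i(\gamma_\mu)\eta^\eps_\mu$ for $s_i\mu\neq\mu$.
To see this, note that $\chi_0$ and $\chi_n$ involve only the entry which
is being changed, and its label. For each label we solve the recursion
along the chain $0,-1,1,-2,\ldots$, and then we take the product over
the $n$ entries. Put
\[
E^\eps_\mu=\eta^\eps_\mu E_\mu,\qquad
w^\eps_\mu=(\eta^\eps_\mu)^{-2}w_\mu,\qquad
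D_i^\eps=D_i+(v_i-v_i^\eps)(Y).
\]
Substitution shows that \eqref{action} and \eqref{weights} hold with a
superscript $\eps$ on $E$, $w$, $D$ and $v$. The $Y_i^{\pm1}$ and the
$D_i^\eps$ again generate $\HH$.

From now on $\eps$ is fixed but arbitrary, and is usually omitted. We
call $(+,+,+)$ the \emph{standard} normalization.

\subsection{}\label{constants}
Let $z_1,z_2,z_3$ be taken from the pairs $(cd,qab)$, $(bd,ac)$,
$(bc,ad)$ respectively, where $z_s$ is the first member if $\eps_s=+$ and
the second if $\eps_s=-$. Define
\[
\Pi(z)=\prod_{j=0}^{n-1}(zt^j;q)_\infty,\qquad
\nu=\Pi(abcd\,t^{n-1}),\qquad C=C^\eps=\Pi(z_1)\Pi(z_2)\Pi(z_3).
\]
At most one of the factors $1-zq^r$ ($r\geq0$) vanishes at $p$. If
$|q|\geq1$, then $(z;q)_\infty$ is to mean that factor, or $1$ if there
is none. For $|q|<1$ this would only change $(z;q)_\infty$ by a unit of
$\OO$.

The logarithms of $a,b,c,d,t$ are local coordinates at $p$. This has two
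consequences.
\begin{enumerate}
\item The binomial factors of $\nu$, $C^\eps$ and $C^{-\eps}$ which
vanish at $p$ are pairwise non-associate primes of $\OO$.
\item Two multiplicatively independent monomials in $a,b,c,d,t$ cannot
both be constant modulo a prime ideal of height one.
\end{enumerate}

The factors of $C$ arise from the steps which lower the level. Let
$m\geq1$, and let $j$ be the label of the entry concerned. By
\eqref{dual} we have, up to units of $\OO$,
\begin{equation}\label{down}
\begin{aligned}
v_n(\gamma_\mu)&\sim
\frac{(1-t^jq^m)(1-z_1t^jq^{m-1})}{1-\ta^2t^{2j}q^{2m}}
&&\text{if }\mu_n=m,\\
v_0(\gamma_\mu)&\sim
\frac{(1-z_2t^jq^{m-1})(1-z_3t^jq^{m-1})}{1-\ta^2t^{2j}q^{2m-1}}
&&\text{if }\mu_1=-m.
\end{aligned}
\end{equation}
The factor $1-t^jq^m$ is the one which comes from $1-\ta/y_n$.

\section{Functions on the spectrum}

\subsection{}\label{blocks}
In this section $V$ is either $\OO$ or its localization $\OO_\pp$ at a
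prime ideal of height one. Say that $\lambda,\mu\in\Z^n$ lie in the same
\emph{block} for $V$ if $\gamma_\lambda\equiv\gamma_\mu$ modulo the
maximal ideal of $V$. Write $\xi_B$ for the common reduction of the
$\gamma_\mu$ with $\mu$ in the block $B$. Blocks are finite, since $q$
has infinite order and there are only finitely many choices of signs and
labels.

\begin{Def}
Let $F_B$ be the $V$-algebra of functions on $B$ of the form
$\mu\mapsto h(\gamma_\mu)$ with $h\in V[y^{\pm1}]$. We extend these
functions by zero to $\Z^n$, and put $F(V)=\bigoplus_BF_B$ and
$F=F(\OO)$.
\end{Def}

The algebra $F_B$ is a finitely generated torsion free $V$-module of
rank $\#B$. It is local, because $\prod_{\mu\in B}(y_i-\gamma_{\mu,i})$
vanishes on $B$ for each $i$. A quotient of two Laurent polynomials which
are both non-zero at $\xi_B$ therefore defines a unit of $F_B$.

The ideals in $V[y^{\pm1}]$ of points from different blocks are
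comaximal. By the Chinese remainder theorem, $F(V)$ consists of the
finitely supported functions which agree, on each finite subset of
$\Z^n$, with some function $\mu\mapsto h(\gamma_\mu)$,
$h\in V[y^{\pm1}]$. For the same reason $F(\OO_\pp)$ is the localization
of $F$ at $\pp$.

\subsection{}\label{stable}
Let $V[y^{\pm1}]$ act on functions $g:\Z^n\to K$ by
$(hg)(\mu)=h(\gamma_\mu)g(\mu)$, and put
\[
(\hD_ig)(\mu)=v_i(\gamma_\mu)\bigl(g(s_i\mu)-g(\mu)\bigr).
\]

\begin{lem}
The operators $\hD_i$ preserve $F(V)$.
\end{lem}
\begin{proof}
For $h\in V[y^{\pm1}]$, the expression
$(\hD_ih)(y)=v_i(y)(h(s_iy)-h(y))$ is again in $V[y^{\pm1}]$. If $g$
agrees with $h$ on $S\cup s_iS$, then $\hD_ig$ agrees with $\hD_ih$ on
$S$. Here we use $\gamma_{s_i\mu}=s_i\gamma_\mu$ if $s_i\mu\neq\mu$, and
$v_i(\gamma_\mu)=0$ otherwise.
\end{proof}

\subsection{}\label{eigen}
For a block $B$, let $\A_B=\A_V\cap\sum_{\mu\in B}KE_\mu$.

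\begin{lem}
We have $\A_V=\bigoplus_B\A_B$, and $\A_B$ is free over $V$ of rank
$\#B$. Its reduction modulo the maximal ideal is the generalized
eigenspace of $Y$ for the eigenvalue $\xi_B$.
\end{lem}
\begin{proof}
Let $S\supseteq B$ be a finite lower set for $\preceq$. By
\eqref{triang}, the module $M=\sum_{\mu\in S}Vx^\mu$ is stable under $Y$,
and its $K$-span has the basis $\{E_\mu\}_{\mu\in S}$. Choose
$h\in V[y^{\pm1}]$ which agrees with $1_B$ on $S$. Then $h(Y)$ projects
$M$ onto $\A_B$, along the other $E_\mu$. This gives the decomposition,
and shows that $\A_B$ is a direct summand of $M$, hence free. Finally
$\prod_{\mu\in B}(Y_i-\gamma_{\mu,i})$ annihilates $\A_B$.
\end{proof}

\section{Regularity of the transform}

\subsection{}\label{defFG}
Write $f=\sum_\mu f_\mu E_\mu$ for $f\in\A_K$.

\begin{Def}
For $f\in\A_K$ and finitely supported $g:\Z^n\to K$, put
\[
(\FF f)(\mu)=\frac{\nu f_\mu}{w_\mu},\qquad
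\GG g=\frac{C}{\nu}\sum_\mu g(\mu)\,w_\mu E_\mu .
\]
\end{Def}

By \eqref{biorth} and \ref{eight},
\begin{equation}\label{integral}
(\FF^\eps f)(\mu)=\nu\,\eta^\eps_\mu\,
\frac{\langle f,E'_\mu\rangle}{\langle1,1\rangle}.
\end{equation}
In the standard normalization, $\FF$ and $\GG$ are thus scalar multiples
of the two maps of \cite[section 11]{NS} and \cite{St}. Over $K$ both
compositions are equal to $C$. From \eqref{action} and \eqref{weights} we
get
\begin{equation}\label{intertwine}
\FF\bigl(h(Y)f\bigr)=h\,\FF f,\qquad \FF(D_if)=\hD_i\FF f.
\end{equation}
In view of lemma \ref{stable}, this makes $F(V)$ into an $\HH$-module.

\subsection{}\label{unit}
We have $\FF(1)=\nu1_0$. The next lemma says that the zeros of $\nu$
compensate for all collisions with $\gamma_0$. The product $\nu$ is
familiar from the numerator of Gustafson's \cite{G} integral, and the
polynomial $N$ in the proof is a kernel of the kind used in $BC_n$
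interpolation theory, cf.\ \cite{R}.

\begin{lem}
The function $\nu1_0$ belongs to $F$.
\end{lem}
\begin{proof}
Let $B$ be the block of $0$ for $\OO$. Take a large integer $M$ and a new
variable $\theta$, and put
\[
N(\theta,y)=\prod_{i=1}^n(\theta y_i,\theta/y_i;q)_M,\qquad
\theta_*=q\ta t^{n-1},\qquad
e_{j,r}(\theta)=1-\theta\ta^{-1}t^{-j}q^r.
\]
Let $Q(\theta)$ be the product of the finitely many $e_{j,r}$ with
$0\leq j<n$, $r\geq0$ and $e_{j,r}(\theta_*)\in\mm$. Its leading
coefficient is a unit. We can therefore divide $N$ by $Q$ with remainder
in $\OO[y^{\pm1}][\theta]$. Let $H(\theta,y)$ be the quotient, and put
$h(y)=H(\theta_*,y)\in\OO[y^{\pm1}]$.

Let $\mu\in B$, and let $m_j$ be the absolute value of its entry with
label $j$. Then
\[
N(\theta,\gamma_\mu)=\prod_{j=0}^{n-1}\Bigl(
(\theta\ta t^jq^{m_j};q)_M\prod_{r=-m_j}^{M-m_j-1}e_{j,r}(\theta)\Bigr).
\]
Since $B$ is finite, we may take $M$ so large that this product contains
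all the factors of $Q$, for every $\mu\in B$. Division by $Q$ commutes
with the substitution $y=\gamma_\mu$, so
$H(\theta,\gamma_\mu)=N(\theta,\gamma_\mu)/Q(\theta)$.

If $\mu\neq0$, then $m_{n-1}\geq1$. The quotient then retains the factor
$e_{n-1,-1}$, which is zero at $\theta_*$. Hence $h(\gamma_\mu)=0$. If
$\mu=0$, then the remaining $e_{j,r}(\theta_*)$ are units, so
$h(\gamma_0)$ is a unit times $\prod_j(q\ta^2t^{n-1+j};q)_M$. For large
$M$ this is a unit times $\nu$.
\end{proof}

\subsection{}\label{regular}
Since $\A=\HH\cdot1$, lemmas \ref{stable} and \ref{unit} together with
\eqref{intertwine} give the regularity of the transform.

\begin{prop}
We have $\FF(\A)\subseteq F$.
\end{prop}

\section{The transform in codimension one}

\subsection{}\label{codim}
Throughout this section $\pp$ is a prime ideal of $\OO$ of height one,
$V=\OO_\pp$ is the corresponding discrete valuation ring, and $\Bbbk$ is
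its residue field. Blocks are taken for $V$. We determine
\[
J=\FF(\A_V)\subseteq F(V).
\]
It is the smallest $V[y^{\pm1}]$-submodule which contains $\nu1_0$ and is
stable under the $\hD_i$. By \ref{blocks} it is a direct sum of ideals of
the algebras $F_B$. We first treat the case $C\in\pp$. The case
$C\notin\pp$ splits into two, according to whether or not
$\ta^2\in t^{\Z}q^{\Z}$ in $\Bbbk$.

\subsection{}\label{caseA}
Let $\pi=1-z_st^jq^r$ be a factor of $C$ which vanishes at $p$. Let
$\Lambda_\pi$ be the set of those $\mu$ whose entry with label $j$ has
level at least $2r+2$ if $s=1$, and at least $2r+1$ if $s=2,3$.

\begin{prop}
If $\pp=(\pi)$, then $J$ consists of the finitely supported functions
$g:\Z^n\to V$ with $g(\mu)\in\pi V$ for all $\mu\in\Lambda_\pi$. In
particular $C\,F(V)\subseteq J$.
\end{prop}
\begin{proof}
By \ref{constants}(2) we have $\ta^2\notin t^{\Z}q^{\Z}$ and
$t^m\notin q^{\Z}$ ($m\neq0$) in $\Bbbk$. Hence the blocks are
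singletons, $\nu$ is a unit of $V$, and all $v_i(\gamma_\mu)$ lie in $V$.
It also follows that $v_i(\gamma_\mu)$ is a unit if $0<i<n$ and
$s_i\mu\neq\mu$. Now consider a step from $\mu$ to $s_i\mu$ which lowers
the level. By \eqref{down}, $v_i(\gamma_\mu)$ is a unit times $\pi$ if
the step leaves $\Lambda_\pi$, and is a unit otherwise. No other step can
leave $\Lambda_\pi$. The module described in the proposition is therefore
stable under the $\hD_i$. It contains $1_0$, so it contains $J$.

Conversely, $1_0\in J$. If $s_i\mu\neq\mu$ and $\alpha1_{s_i\mu}\in J$,
then we apply $\hD_i$ and restrict to $\{\mu\}$ to obtain
$\alpha v_i(\gamma_\mu)1_\mu\in J$. Any $\mu$ can be joined to $0$ by
steps which never raise the level. Namely, move the leftmost negative
entry to the first position and apply $s_0$; if there is no negative
entry, move the rightmost positive entry to the last position and apply
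$s_n$; and repeat. Such a path leaves $\Lambda_\pi$ once if
$\mu\in\Lambda_\pi$, and never otherwise. So $\pi1_\mu\in J$ in the first
case and $1_\mu\in J$ in the second.
\end{proof}

\subsection{}\label{irred}
For the next case we need an irreducibility statement. On the
hypersurfaces where spectral points collide it is due to Kasatani
\cite[theorem 1.1 (iii-2)]{K}. We include a direct proof.

\begin{lem}
Suppose that in $\Bbbk$ we have $t^m\notin q^{\Z}$ for $m\neq0$, and
$ee'\notin t^{\Z}q^{\Z}$ for all $e,e'\in\{a,b,c,d\}$. Then
$\Bbbk[x^{\pm1}]$ is an irreducible $\Bbbk\otimes\HH$-module.
\end{lem}
\begin{proof}
We may replace $\Bbbk$ by its algebraic closure, which is uncountable. A
proper submodule is an ideal, with non-empty zero set
$Z\subseteq(\Bbbk^*)^n$. We must show that $Z$ is the whole torus.

If $x\in Z$ and the numerator of $\phi_i$ is non-zero at $x$, then
$s_ix\in Z$. This follows from the formula for $T_i$ if the denominator
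is non-zero, and otherwise $s_ix=x$. Applying
$s_j,\ldots,s_n,\ldots,s_0,\ldots,s_{j-1}$ successively multiplies $x_j$
by $q$, and the reverse sequence divides it by $q$. Put $\zeta=x_j$ in
the first case and $\zeta=x_j^{-1}$ in the second. The numerator factors
met on the way have the form $1-q^rt\zeta x_l^{\pm1}$ with $l\neq j$, or
$1-q^re\zeta$ with $e\in\{a,b,c,d\}$. Suppose that
\begin{equation}\label{free}
t\zeta\notin x_l^{\pm1}q^{\Z}\quad(l\neq j),\qquad
e\zeta\notin q^{\Z}\quad(e=a,b,c,d).
\end{equation}
Then the sequence can be repeated indefinitely. As $Z$ is Zariski closed,
it contains the entire $j$th coordinate line through $x$.

Choose a maximal $S\subseteq\{1,\ldots,n\}$ such that, for some $x$, the
set $Z$ contains all points which agree with $x$ outside $S$. Suppose
that $S$ is a proper subset, and let $\Xi$ be the image of
$\{x_j^{\pm1}\mid j\notin S\}$ in $\Bbbk^*/q^{\Z}$. Take $\zeta_0\in\Xi$.
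Since $t$ has infinite order in this group, there are maximal integers
$m,m'$ with $t^m\zeta_0\in\Xi$ and $t^{m'}\zeta_0^{-1}\in\Xi$. Equalities
$et^m\zeta_0=1=e't^{m'}\zeta_0^{-1}$ would contradict the hypothesis on
$ee'$. So one of these two elements is the class of some
$\zeta=x_j^{\pm1}$, $j\notin S$, which satisfies all the conditions
\eqref{free} except possibly those with $l\in S$. These hold as soon as
the coordinates in $S$ avoid a countable set. Taking the Zariski closure,
we find that $S$ can be enlarged by $j$, a contradiction.
\end{proof}

\subsection{}\label{caseB}
Once the module is irreducible, it is enough to know that the transform
does not vanish identically modulo $\pp$.

\begin{prop}
If $\ta^2\in t^{\Z}q^{\Z}$ in $\Bbbk$, then $J=F(V)$.
\end{prop}
\begin{proof}
We claim that $\nu1_0\notin\pp F(V)$. This is clear if $\nu\notin\pp$.
Otherwise $\pp$ is generated by a factor $1-\ta^2t^{n-1+j}q^L$ of $\nu$,
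with $0\leq j<n$ and $L\geq1$, and $\nu V=\pp V$ by \ref{constants}(1).
By lemma \ref{collide} with $j'=n-1$, the block of $0$ has a second
element. Functions in $F(V)$ are constant modulo $\pp$ on each block, so
$1_0\notin F(V)$. This proves the claim.

By \ref{constants}(2) the hypotheses of lemma \ref{irred} hold. The
reduction of $\FF$ modulo $\pp$ is thus a non-zero homomorphism out of an
irreducible module, hence injective. Now $\FF$ maps $\A_B$ into $F_B$,
and both are free of rank $\#B$ over the discrete valuation ring $V$. So
this map is bijective modulo $\pp$, and hence bijective by Nakayama's
lemma.
\end{proof}

\subsection{}\label{caseC}
The last case includes the hypersurfaces $t^mq^r=1$. There the polynomial
representation can be reducible and non-semisimple at the same time, so
we argue on the spectral side.

\begin{prop}
If $C\notin\pp$ and $\ta^2\notin t^{\Z}q^{\Z}$ in $\Bbbk$, then $J=F(V)$.
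\end{prop}
\begin{proof}
By the hypothesis on $\ta^2$, the reduction of $\gamma_\mu$ determines
the signs of the $\mu_i$. It then determines $\sum_i|\mu_i|$, because
\[
\prod_i\gamma_{\mu,i}^{\,\sgn(\mu_i)}=\ta^nt^{n(n-1)/2}q^{\sum_i|\mu_i|}.
\]
So the signs and the level are constant on each block. In particular
$\{0\}$ is a block. Since $\nu$ is a unit of $V$, we have $1_0\in J$.

Call a block $B$ \emph{missed} if $1_B\notin J$. Suppose that there are
missed blocks, and let $\ell_0>0$ be the least of their levels.

\emph{Step 1: a missed block of level $\ell_0$ has no negative entries.}
Otherwise choose such a block $B$ whose first negative entry is at
position $i+1$, with $i\geq0$ minimal. The block $B'$ which contains
$s_iB$ has lower level if $i=0$, and has an earlier negative entry if
$i>0$. Hence $1_{B'}\in J$. The restriction of $\hD_i1_{B'}$ to $B$ is
the function $\mu\mapsto v_i(\gamma_\mu)$. The numerator and denominator
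of $v_i$ are both non-zero at $\xi_B$. For $i=0$ this follows from
\eqref{down}. For $i>0$ it holds since
$\xi_{B,i+1}/\xi_{B,i}\in\ta^{-2}t^{\Z}q^{\Z}$. So $J$ contains a unit of
$F_B$, a contradiction.

\emph{Step 2.} Let $S$ be the set of all $\mu$ of level $\ell_0$ without
negative entries. It is a finite union of blocks, and it is stable under
$s_1,\ldots,s_{n-1}$. Therefore
\[
I=\{h\in V[y^{\pm1}]\mid h1_S\in J\}
\]
is an ideal which is stable under $\hD_1,\ldots,\hD_{n-1}$. We claim that
$y_n-\ta\in I$.

The indicator function $g$ of all weights of level $\ell_0-1$ lies in
$J$. For $\mu\in S$ we have $(\hD_ng)(\mu)=v_n(\gamma_\mu)$, both sides
being zero if $\mu_n=0$. Let $B\subseteq S$ be a block. If $\mu_n=0$ for
all $\mu\in B$, then $y_n-\ta$ vanishes on $B$. If not, then \eqref{down}
shows that $v_n/(1-\ta/y_n)$ defines a unit of $F_B$. In both cases
$(y_n-\ta)1_B\in J$, which proves the claim.

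\emph{Step 3.} For $0<i<n$ and $\alpha\in V$ we have
$\hD_i(y_{i+1}-\alpha)=y_i-ty_{i+1}$. By descending induction, $I$
contains $y_i-\ta t^{n-i}$ for all $i$. By step 1 there is a missed block
$B\subseteq S$. No element of $I$ is a unit of $F_B$, so all elements of
$I$ vanish at $\xi_B$. Thus $\xi_B$ is the reduction of $\gamma_0$, which
contradicts $\ell_0>0$.
\end{proof}

\section{The transform and its inverse}

\subsection{}\label{main}
From now on blocks are taken for $\OO$, so that they are the clusters of
spectral points which collide at $p$. Put $\A_p=\C[x^{\pm1}]$ and
$F_p=F/\mm F$. Then
\[
F_p=\bigoplus_B\C[y^{\pm1}]/I_B,
\]
where $I_B$ consists of the specializations at $p$ of those
$h\in\OO[y^{\pm1}]$ for which $h(\gamma_\mu)=0$ for all $\mu\in B$. We
can now prove the inversion theorem.

\begin{thm}
Suppose that $q$ is not a root of unity. Let the rank $n$, the parameter
value $p$ and the normalization $\eps$ be arbitrary.

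{\bf (i)} Each $F_B$ is free over $\OO$, and $I_B$ has codimension $\#B$.

{\bf (ii)} We have $\FF(\A)\subseteq F$ and $\GG(F)\subseteq\A$. The
specializations $\FF_p:\A_p\to F_p$ and $\GG_p:F_p\to\A_p$ are
homomorphisms of $\HH$-modules, and
\[
\GG_p\circ\FF_p=C(p)\,\mathrm{Id},\qquad
\FF_p\circ\GG_p=C(p)\,\mathrm{Id}.
\]

{\bf (iii)} If $C(p)\neq0$, then $\FF_p$ is bijective. If $C(p)=0$, then
it is neither injective nor surjective.

{\bf (iv)} In all cases,
$\FF(\A)=\{g\in F\mid(\eta^{-\eps}/\eta^{\eps})\,g\in F\}$.
\end{thm}
\begin{proof}
{\bf (ii)} The first inclusion is proposition \ref{regular}. Let
$g\in F$. By propositions \ref{caseA}, \ref{caseB} and \ref{caseC}, the
coefficients of the Laurent polynomial $\GG g=C\FF^{-1}g$ lie in
$\OO_\pp$ for every prime ideal $\pp$ of height one. Since $\OO$ is a
unique factorization domain, they lie in $\OO$. The remaining assertions
are now specializations of the identities in \ref{defFG}.

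{\bf (i)} If $C(p)\neq0$, then $F_B\simeq\A_B$ by {\bf (ii)}, and lemma
\ref{eigen} applies. In general, use $(\ta,k,k_n,u_0,u_n)$ as coordinates
on the parameter space. Rescaling the last three coordinates moves $p$ to
a point $p'$, and identifies the local rings at $p$ and $p'$ without
changing any $\gamma_\mu$. It thus identifies the algebras $F_B$ at the
two points. Each $z_s$ depends non-trivially on the last three
coordinates, so we can arrange that $C(p')\neq0$.

{\bf (iii)} The first assertion follows from {\bf (ii)}. Let $\pi$ be a
factor of $C$ which vanishes at $p$, let $\mu\in\Lambda_\pi$, and let $B$
be the block of $\mu$. By proposition \ref{caseA} we have
$(\FF f)(\mu)\in\mm$ for all $f\in\A$. So $1_B$ is not in the image of
$\FF_p$. Now $\A_B/\mm\A_B$ and $F_B/\mm F_B$ have the same finite
dimension, so $\FF_p$ is not injective either.

{\bf (iv)} Let $g\in F$ and $f=(\FF^\eps)^{-1}g\in\A_K$. By
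\eqref{integral} we have $\FF^{-\eps}f=(\eta^{-\eps}/\eta^\eps)g$. If
$f\in\A$, then this function lies in $F$. Conversely, if it lies in $F$,
then {\bf (ii)} gives $C^\eps f\in\A$ and $C^{-\eps}f\in\A$. The two
constants are coprime by \ref{constants}(1), so $f\in\A$.
\end{proof}

\subsection{}\label{concrete}
In concrete terms the theorem says the following. Given a Laurent
polynomial $f$ and a block $B$, the values \eqref{integral} for
$\mu\in B$ are interpolated by a Laurent polynomial $h(y)$ whose
coefficients are holomorphic at $p$. The class of $h$ modulo $I_B$ is the
$B$-component of $\FF_pf$. In the other direction, for every Laurent
polynomial $h$ the sum
\[
\frac{C}{\nu}\sum_{\mu\in B}h(\gamma_\mu)\,w_\mu E_\mu(x)
\]
is holomorphic at $p$, although its terms need not be. Its value at $p$
depends only on $h$ modulo $I_B$. Adding these values over the blocks
gives back $C(p)f$.

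\subsection{}\label{rankone}
For example, let $n=1$. The blocks are singletons unless $abcd=q^{1-L}$
at $p$ for some $L\geq1$. In that case there are $L$ blocks
$B=\{m,m-L\}$ ($0\leq m<L$) with two elements, and
$I_B=\bigl((y-\xi_B)^2\bigr)$ for each of them. The transform records a
value and a first derivative at these $L$ points. The derivatives cannot
be dispensed with: since $\nu(p)=0$, the transform of the polynomial $1$
has the value zero at every point of the spectrum. With the derivatives
included, the standard transform is inverted by $\GG_p/C(p)$ whenever
$(bc,bd,cd;q)_\infty\neq0$.

\section{The exceptional parameters}

\subsection{}\label{exceptional}
Theorem \ref{main} provides a bijective transform outside the following
countable union of subvarieties of codimension two.

\begin{Def}
The point $p$ is called exceptional if $\Pi(z)$ and $\Pi(z')$ both vanish
at $p$, for one of the pairs $(z,z')=(cd,qab),(bd,ac),(bc,ad)$.
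\end{Def}

\subsection{}\label{sharp}
Suppose that some transform identifies $\A_p$ with the finitely supported
functions on a disjoint union of finite subschemes of the spectral torus,
and turns $Y$ into multiplication by $y$. Then all generalized
eigenspaces of $Y$ are cyclic $\C[Y^{\pm1}]$-modules. The next theorem
therefore shows that no other construction can enlarge the range of
theorem \ref{main}.

\begin{thm}
Let $q\in\C^*$ and $p$ be arbitrary. The following are equivalent.

{\bf (i)} The number $q$ is not a root of unity, and $p$ is not
exceptional.

{\bf (ii)} The number $q$ is not a root of unity, and $\FF^\eps_p$ is
bijective for some $\eps$.

{\bf (iii)} Every generalized eigenspace of $Y$ in $\C[x^{\pm1}]$ is a
cyclic $\C[Y^{\pm1}]$-module.
\end{thm}
\begin{proof}
The implications {\bf (i)}$\Rightarrow${\bf (ii)}$\Rightarrow${\bf (iii)}
follow from theorem \ref{main}. We show that {\bf (iii)} fails when
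{\bf (i)} fails.

The triangularity \eqref{triang} is a Laurent polynomial identity in
$q^{1/2}$, so it holds for every $q$. It shows that cyclic
$\C[Y^{\pm1}]$-submodules are finite dimensional. If $q$ is a root of
unity, then there are only finitely many eigenvalues, so some generalized
eigenspace is infinite dimensional.

Now let $q$ be not a root of unity, and let $p$ be exceptional. Then
there are factors
\[
\pi=1-zt^jq^r,\qquad \pi'=1-z't^{j'}q^{r'}\qquad
(0\leq j\leq j'<n,\ \ r,r'\geq0)
\]
which vanish at $p$, where $\{z,z'\}$ is the $s$th pair for some $s$.
Choose $\eps$ with $z_s=z$. We have
$(1-\pi)(1-\pi')=\ta^2t^{j+j'}q^L$, where $L=r+r'+2$ if $s=1$ and
$L=r+r'+1$ otherwise. Take $\lambda$ and $\mu$ as in lemma
\ref{collide}. Then $\gamma_\lambda\equiv\gamma_\mu$ modulo the ideal
$(\pi,\pi')$, which is prime since $\pi$ and $\pi'$ have independent
differentials. In particular $\lambda$ and $\mu$ lie in the same block
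$B$. The entry with label $j$ is $0$ in $\lambda$. In $\mu$ it is $-L$,
of level $2L-1$. Hence $\lambda\notin\Lambda_\pi$ and
$\mu\in\Lambda_\pi$.

Suppose that $\A_B/\mm\A_B$ is cyclic. By Nakayama's lemma
$\A_B=\OO[Y^{\pm1}]f$ for some $f$, so $\FF(\A_B)=F_B\,g$ with
$g=\FF f$. Proposition \ref{caseA} shows that $\pi$ divides $g(\mu)$ but
not $g(\lambda)$. Since $C1_B\in\FF(\A_B)$, the element $g(\lambda)$
divides $C$. On the other hand $g\in F_B$, so
\[
g(\lambda)\equiv g(\mu)\equiv0\quad\text{modulo }(\pi,\pi').
\]
Thus $(\pi,\pi')$ contains a factor $\pi''=1-z''t^{j''}q^{r''}$ of $C$
other than $\pi$. Either $z''=z$ and $j''\neq j$, or $z''$ belongs to
another pair. In both cases the monomials $zt^j$, $z't^{j'}$ and
$z''t^{j''}$ are multiplicatively independent. Then $\pi,\pi',\pi''$ have
independent differentials at $p$, which is a contradiction.
\end{proof}

\subsection{}
The ideals $I_B$ are defined in terms of the spectral points alone. We
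obtain the following rigidity of the Jordan structure.

\begin{cor}
Suppose that $q$ is not a root of unity. For non-exceptional $p$, the
isomorphism class of $\C[x^{\pm1}]$ as a $\C[Y^{\pm1}]$-module depends
only on $q$, $t$ and $\ta$.
\end{cor}

\section{The diagonal terms}

\subsection{}\label{form}
Define a symmetric bilinear form on $\A_K$, and a functional on finitely
supported functions, by
\[
[f,f']=\nu\sum_\mu\frac{f_\mu f'_\mu}{w_\mu},\qquad
\rho(g)=\frac{C}{\nu}\sum_\mu w_\mu\,g(\mu).
\]
The form does not depend on $\eps$. By \eqref{biorth} it equals
$\nu\langle f,\iota f'\rangle/\langle1,1\rangle$, where $\iota$ is the
$K$-linear map which sends the standard $E_\mu$ to $E'_\mu$.

The map $\iota$ is an automorphism of $\A$, so no information about
$\langle\cdot,\cdot\rangle$ is lost on specializing. To see this, note
that inverting $q^{1/2}$, the parameters and $y$ multiplies the standard
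$v_i$ by $k_i^{-2}$ for $i>0$, and by $u_n^{-2}$ for $i=0$. By
\eqref{action}, conjugation by $\iota$ then carries $\HH$ onto the double
affine Hecke algebra with inverted parameters. Under both algebras $1$
generates $\A$, and $\iota(1)=1$.

\subsection{}\label{planch}
The following Plancherel formula extends \cite[theorem 11.5(ii)]{NS}.

\begin{thm}
For all $p$ and $\eps$ we have $[\A,\A]\subseteq\OO$ and
$\rho(F)\subseteq\OO$. The modules $\A_B$ are mutually orthogonal, and
\[
C\,[f,f']=\rho\bigl(\FF f\cdot\FF f'\bigr),\qquad f,f'\in\A.
\]
In particular, if $C(p)\neq0$, then $\FF_p$ identifies the form on the
generalized eigenspace for $\xi_B$ with the form
$(g,g')\mapsto\rho_p(gg')/C(p)$ on $\C[y^{\pm1}]/I_B$.
\end{thm}
\begin{proof}
Consider the set of all $f\in\A_K$ such that
$\sum_\mu f_\mu h(\gamma_\mu)\in\OO$ for every $h\in\OO[y^{\pm1}]$. It
contains $1$ and is stable under the $Y_i^{\pm1}$. It is also stable
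under the $D_i$, since \eqref{action} gives
\[
\sum_\mu(D_if)_\mu\,h(\gamma_\mu)=\sum_\mu f_\mu\,(\hD_ih)(\gamma_\mu).
\]
So this set contains $\A$. By \ref{blocks} it follows that
$\sum_\mu f_\mu g(\mu)\in\OO$ for all $f\in\A$ and $g\in F$. Now
$[f,f']=\sum_\mu f_\mu(\FF f')(\mu)$ and $\rho(g)=\sum_\mu(\GG g)_\mu$,
so both inclusions follow from theorem \ref{main}. The orthogonality and
the identity hold over $K$ by the definitions.
\end{proof}

\subsection{}\label{omega}
It remains to compute $\rho_p$. Assume from now on that $|q|<1$ and that
the normalization is the standard one. We use the weight
\begin{multline*}
\Omega(y)=\prod_{i=1}^n
\frac{\bigl(1/(\ta y_i),\,qy_i/\ta,\,1/(\tb y_i),\,qy_i/\tb,\,
qy_i^{\pm1}/\tc,\,qy_i^{\pm1}/\td;q\bigr)_\infty}
{(y_i^{-2},\,qy_i^2;q)_\infty}\\
\times\prod_{i<j}
\frac{\bigl(y_j^{\pm1}/(ty_i),\,qy_iy_j^{\pm1}/t;q\bigr)_\infty}
{\bigl(y_j^{\pm1}/y_i,\,qy_iy_j^{\pm1};q\bigr)_\infty}.
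\end{multline*}
It is a product over the positive affine roots, of the type which occurs
in the Jackson sums and affine symmetrizers of \cite{CM}. Its poles do
not move with the parameters. They are at most simple, and lie on the
mirrors of the reflections in $\WW$. Put
\[
\kappa=\prod_{j=0}^{n-1}
\frac{\bigl(q,\,t^{-j-1},\,t^{-j}/(ab),\,qt^{-j}/(ac),\,qt^{-j}/(ad);
q\bigr)_\infty}{(t^{-1};q)_\infty}.
\]
This function is holomorphic, since $(t^{-1};q)_\infty$ divides
$(t^{-j-1};q)_\infty$.

\begin{lem}
Over $K$ we have $\Omega(\gamma_\mu)=\kappa\,C\,w_\mu/\nu$, and $\Omega$
vanishes at all other points of the orbit $\WW\gamma_0$.
\end{lem}
\begin{proof}
Over $K$ the group $\WW$ acts freely on the orbit, and $\Omega$ is finite
there. One checks factor by factor that $v_i\Omega$ is invariant under
$s_i$. Comparison with \eqref{weights} gives
$\Omega(\gamma_\mu)=w_\mu\Omega(\gamma_0)$.

In $\Omega(\gamma_0)$, fix the coordinate $\ta t^j$ and take the product
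of its cross terms with the coordinates $\ta t^l$, $l<j$. This telescopes
to
\[
\frac{(t^{-j-1},\,q,\,\ta^{-2}t^{-2j},\,q\ta^2t^{j-1};q)_\infty}
{(t^{-1},\,qt^j,\,\ta^{-2}t^{-j},\,q\ta^2t^{2j-1};q)_\infty}.
\]
Multiplying by the one-variable factors and using \eqref{dual}, we get
\[
\Omega(\gamma_0)=\kappa\,C\prod_{j=0}^{n-1}
\frac{(q\ta^2t^{j-1};q)_\infty}
{(q\ta^2t^{2j-1},\,q\ta^2t^{2j};q)_\infty}=\frac{\kappa\,C}{\nu}.
\]

By \ref{spectrum}, the $\gamma_\mu$ are the images of $\gamma_0$ under
the shortest representatives of $\WW/\langle s_1,\ldots,s_n\rangle$. Any
other point of the orbit has the form $\sigma s_i\gamma_0$, with $i\geq1$
and with $\sigma s_i$ longer than $\sigma$. The factor of $\Omega$ which
belongs to the $i$th simple root contains $1-y_{i+1}/(ty_i)$ if $i<n$,
and $1-1/(\ta y_n)$ if $i=n$. So it vanishes at $s_i\gamma_0$. Since
$\sigma$ maps this simple root to a positive root, the
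$\sigma$-translate of the factor also occurs in $\Omega$. It vanishes at
$\sigma s_i\gamma_0$.
\end{proof}

\subsection{}\label{residue}
Let $B$ be a block and $\xi=\xi_B$. The stabilizer $\WW_\xi$ is finite,
because the translations in $\WW$ act freely on the spectral torus.

\begin{prop}
For $h\in\OO[y^{\pm1}]$, the function
\[
\Sigma_h(y)=\sum_{\sigma\in\WW_\xi}h(\sigma y)\,\Omega(\sigma y)
\]
is holomorphic in $y$ and the parameters near $(\xi,p)$, and
$\kappa\,\rho(h1_B)=\Sigma_h(\gamma_\mu)$ for every $\mu\in B$. In
particular, if $\kappa(p)\neq0$, then at the parameter value $p$ we have
\[
\rho_p(h1_B)=\kappa(p)^{-1}\,\Sigma_h(\xi).
\]
\end{prop}
\begin{proof}
Near $\xi$ the function $\Sigma_h$ has at most simple poles, along the
mirrors through $\xi$. The reflection in such a mirror lies in $\WW_\xi$,
so it fixes $\Sigma_h$. A function which is invariant under a reflection
has even order along the mirror. Hence $\Sigma_h$ has no poles.

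The points of $\WW\gamma_0$ which specialize to $\xi$ form the free orbit
$\WW_\xi\gamma_\mu$. By lemma \ref{omega} only the $\gamma_\lambda$ with
$\lambda\in B$ contribute to $\Sigma_h(\gamma_\mu)$, and their total
contribution is $\kappa\,\rho(h1_B)$.
\end{proof}

\subsection{}
The number $\Sigma_h(\xi)$ is a finite linear combination of derivatives
of $h$ at $\xi$. For the two-element blocks of \ref{rankone}, the
stabilizer is generated by $y\mapsto\xi^2/y$, and the proposition gives
\[
\kappa(p)\,\rho_p(h1_B)=2\,\underset{y=\xi}{\operatorname{Res}}
\left(\frac{h(y)\,\Omega(y)}{y\log(y/\xi)}\right),
\]
with $\Omega$ taken at $p$. In rank one, therefore, the two colliding
simple residues of \cite{NS} are replaced by a single residue at a pole
of order at most two.

\end{document}
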